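# Counting the tori of real Hitchin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baraglia and Schaposnik showed that a real structure on a Riemann surface defines an $(A,B,A)$-brane in the moduli space of $G$-Higgs bundles, and that its generic Hitchin fibre is a finite union of tori. We determine the exact number of these tori, in each topological type, for every connected reductive group, every real form, every real curve of genus at least two and every regular fibre. We deduce closed formulas and a Harnack inequality. For the classical groups we construct fibres with the largest possible number of tori in every genus. For $G_2$ we prove that no such fibre exists.

## 1. Introduction

Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$ with canonical bundle $\Omega$. Let $f$ be an antiholomorphic involution whose fixed set $\Sigma_{\mathbb R}$ consists of $n$ circles, called *ovals*. Let $G$ be a connected complex reductive group of rank $r$ with centre of dimension $z$, and let $\sigma$ be an antiholomorphic involution of $G$.

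Let $\mathcal M$ be the moduli space of polystable $G$-Higgs bundles whose topological type $c\in\pi_1(G)$ is torsion. These are the Higgs bundles that correspond to representations of $\pi_1(\Sigma)$. Let $\mathcal L\subset \mathcal M$ be the fixed locus of
$$\iota(E,\Phi)=(f^*\sigma E,\,-f^*\sigma\Phi).$$
When $\sigma$ is the compact real form, $\mathcal L$ is the $(A,B,A)$-brane of [BS1]. General $\sigma$ is considered in [BGH]. Multiplying $\Phi$ by $i$ turns $\mathcal L$ into the $(A,A,B)$-brane of [BS2], so our results apply to that brane too.

The Hitchin base $\mathcal B$ has dimension $\ell=(g-1)\dim G+z$, and the Hitchin map $h$ sends $\mathcal L$ to a real form $\mathcal B_{\mathbb R}$ of $\mathcal B$. Call $a\in\mathcal B$ *regular* if its discriminant has only simple zeros. For regular $a\in\mathcal B_{\mathbb R}$, let $\Delta\subset\Sigma$ be the set of these zeros, and put
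$$u=|\Delta\cap\Sigma_{\mathbb R}|,\qquad \mathcal L_a=\mathcal L\cap h^{-1}(a).$$

### 1.1. Previous results

The main structure theorem of Baraglia and Schaposnik [BS1, Theorem 17] says that if $\mathcal L$ contains smooth points, then $h|_{\mathcal L}$ is a Lagrangian fibration whose generic fibre consists of finitely many tori. They count the tori for $GL_N$, using the work of Gross and Harris [GH] on real Jacobians, and for $SL_2$ when $u>0$ [BS1, Proposition 32, Theorem 38].

Biswas, García-Prada and Hurtubise [BGH, Theorem 1.1] express the number, for semisimple $G$, in terms of the involution on the period lattice of the fibre. They deduce that in the trivial topological type it is the same for $G$ and its Langlands dual. They compute that involution for $SL_2$ and $PGL_2$, on dividing curves with $u=0$.

Later work of Fu [Fu], Baird [Ba], and Schaffhauser and Scognamiglio [SS] studies maximality, Betti numbers and components of the whole real locus for $GL_N$ with its split real form. These results concern the total space rather than individual fibres. I know of no earlier count for general $G$, and of no general bound better than the bound $2^\ell$ that holds for every real abelian variety of dimension $\ell$.

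### 1.2. The real complex of a fibre

Fix a $\sigma$-stable maximal torus $T$, with Lie algebra $\mathfrak t$, maximal compact subgroup $T_c$, roots $R$ and Weyl group $W$. Put
$$X=\operatorname{Hom}(T_c,U(1)),\qquad Q=\mathbb ZR,\qquad V=(X\otimes\mathbb R)^W,$$
$$P=\{x\in X\otimes\mathbb R:\langle x,\alpha^\vee\rangle\in\mathbb Z\text{ for all }\alpha\in R\}.$$
The finite group $\Pi=P/(X+V)$ is dual to the torsion subgroup of $\pi_1(G)$. Let $\theta$ be the involution of $X$ induced by $\sigma|_{T_c}$. It is the identity for the compact form.

Let $\pi:\tilde\Sigma\to\Sigma$ be the cameral cover of a regular $a\in\mathcal B_{\mathbb R}$. It is a $W$-cover contained in $\Omega\otimes\mathfrak t$ and branched over $\Delta$. It carries the real structure $\tilde f$ induced by $f$ on $\Omega$ and by $-\sigma$ on $\mathfrak t$.

The $W$-module $X$ defines a local system with fibres $X_x$ on $\Sigma\setminus\Delta$. For $x\in\Delta$ put $X_x=X/\mathbb Z\alpha$, where the reflection $s_\alpha$ fixes a chosen point over $x$. Different choices are identified by $W$. Define $P_x\supset X_x$ similarly for $x\notin\Delta$. Since $W$ acts trivially on $P/Q$, elements of these groups have well-defined classes in $P/Q$.

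The pair $(\tilde f,\theta)$ gives maps $X_x\to X_{f(x)}$, which we denote by $f$. For example, if $\theta=1$, $x\in\Sigma_{\mathbb R}\setminus\Delta$ and $\tilde f\tilde x=w\tilde x$, then $f$ acts on $X_x\cong X$ by $w$.

By the classification of real curves, $\Sigma$ can be cut into halves $\Sigma_+$ and $\Sigma_-=f(\Sigma_+)$ along a curve $D$ consisting of the ovals and $m\le2$ further circles on which $f$ is a half-turn. We choose these further circles disjoint from $\Delta$. Orient $D$ as $\partial\Sigma_+$; this orientation is preserved by $f$. Give $D$ an invariant cell structure whose vertices include $\Delta\cap D$. Define
$$K_1=\Big\{(x_e)\in\prod_{e\subset D}P_e:\text{ all }x_e\text{ have the same class in }P/X\Big\}\Big/V,$$
$$K_0=\Big\{(y_v)\in\prod_{v\in D}X_v:\ \sum_v[y_v]=0\text{ in }X/Q\Big\},$$
where $V$ is embedded diagonally. Define $\partial:K_1\to K_0$ by
$$(\partial x)_v=x_{\mathrm{incoming}}-x_{\mathrm{outgoing}}.$$
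This makes sense at a branch point because $s_\alpha x-x\in\mathbb Z\alpha$ for $x\in P$. Let $\xi:K_1\to\Pi$ record the common class. Finally put
$$Z_a=\{(x,y)\in K_1\oplus K_0:\ fx=x,\ \partial x=y+fy\},$$
$$H_a=Z_a\big/\{(x+fx,\ \partial x+y-fy)\},\qquad \Xi_a=\{\xi(x):(x,y)\in Z_a\}.$$
The group $H_a$ is a finite $\mathbb F_2$-vector space. Let $d(a)$ be its dimension.

### 1.3. New results

**Theorem A (exact count).** *For every $G$, $\sigma$ and $(\Sigma,f)$, the regular points are open and dense in $\mathcal B_{\mathbb R}$. For each regular $a\in\mathcal B_{\mathbb R}$, the fibre $\mathcal L_a$ is nonempty and consists of smooth points of $\mathcal M$. Moreover:*

1. *$\mathcal L_a$ contains a bundle of type $c$ if and only if $c$ annihilates $\Xi_a$.*
2. *For each such $c$, the bundles of type $c$ in $\mathcal L_a$ form exactly $2^{d(a)}$ tori of dimension $\ell$. The total number of tori in $\mathcal L_a$ is therefore*
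$$2^{d(a)}\,[\Pi:\Xi_a].$$
3. *If no root lies in $2X$ and $D$ has $k$ edges, then*
$$d(a)=kr-z-\tfrac u2-\operatorname{rank}_{\mathbb F_2}\big(1+f+\partial\ \text{ on }(K_1\oplus K_0)\otimes\mathbb F_2\big).$$

Thus the answer depends only on the cameral cover near $D$.

**Theorem B (Harnack inequality).** *If $n\ge1$, then $d(a)\le rn-z+u/2$.*

In the next two theorems $\sigma$ is the compact form, as in [BS1]. Call a regular point $a$ *hyperbolic* if $u=0$ and $\tilde f$ fixes every point over $\Sigma_{\mathbb R}$.

**Theorem C (closed formulas).**

1. *Let $n=0$ and let $G$ be semisimple, with universal cover $G_{sc}$. Every regular fibre $\mathcal L_a$ consists of $|Z(G_{sc})[2]|$ tori if $g$ is even, and of $|Z(G)[2]|\cdot|\pi_1(G)[2]|$ tori if $g$ is odd.*
2. *Let $n\ge1$. Hyperbolic points exist for every $G$, and their fibres consist of exactly $2^{rn-z}$ tori, all of type $c=0$. In particular, equality occurs in Theorem B for every $G$ and every real curve with real points.*
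3. *Let $n\ge1$ and $G=SL_N$, and let the spectral curve $S$ have $n_S$ ovals. Let $n_0$ be the number of ovals of $\Sigma$ over which $S$ has no real point. Let $n_1$ be the number of ovals of $\Sigma$ onto which some oval of $S$ maps with odd degree. Then*
$$d(a)=\begin{cases}n_S+n_0-1-\min(n_1,n-1)&\text{if }n_S>0,\\ n&\text{if }n_S=0.\end{cases}$$

One always has $d(a)\le\ell$. Call the fibre *maximal* if $d(a)=\ell$.

**Theorem D (extremal fibres).**

1. *Let $G$ be $GL_N$, $SL_N$, $PGL_N$, $Sp_{2N}$, or $SO_N$ with $N\ge3$. For all $g\ge2$ and $1\le n\le g+1$ there is a real curve of genus $g$ with $n$ ovals and a regular $a\in\mathcal B_{\mathbb R}$ with*
$$d(a)\ge \ell-r(g+1-n).$$
*Taking $n=g+1$ gives maximal fibres in every genus.*
2. *For $G=G_2$ one always has*
$$d(a)\le 11(g-1)+n-1\le 12g-11<14(g-1)=\ell .$$
*So no regular $G_2$ fibre is maximal, on any real curve.*

Since $u\le 2|R|(g-1)$, Theorem B gives $d(a)\le \ell-r(g+1-n)+2(r-z)$. For the classical groups, the largest value of $d$ is therefore determined exactly when $n=g+1$. For $1\le n\le g$ it is determined to within $2(r-z)$, independently of $g$. We do not treat singular fibres, and we do not decide whether $F_4,E_6,E_7,E_8$ have maximal fibres.

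**Sources of the methods.** We use the abelianisation theorem of Donagi and Gaitsgory [DG], and the topological view of Hitchin fibres taken by Donagi and Pantev [DP]. Localising Tate cohomology to a fixed set goes back to Swan [Sw]. The new step is the complex $K$, which incorporates the contributions of both $Z(G)$ and $\pi_1(G)$. Theorem D(1) adapts Harnack's construction of plane curves [Ha]. The critical point count in Theorem D(2) is in the spirit of the theory of real trigonal curves [DIK].

## 2. Tate cohomology

For an abelian group $M$ with an involution $f$, put
$$\hat H^0(M)=\frac{\ker(1-f)}{\operatorname{im}(1+f)},\qquad \hat H^1(M)=\frac{\ker(1+f)}{\operatorname{im}(1-f)}.$$
A complex $M=(M_2\to M_1\to M_0)$ of such groups has $2$-periodic Tate hypercohomology. One of its two groups, which we call $\mathbb H(M)$, consists of the triples $(x_2,x_1,x_0)$ with
$$(1+f)x_2=0,\qquad \partial x_2=(1-f)x_1,\qquad \partial x_1=(1+f)x_0,$$
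modulo the triples
$$\big((1-f)y_2,\ \ \partial y_2+(1+f)y_1,\ \ \partial y_1+(1-f)y_0\big).\tag{2.1}$$
Thus $H_a=\mathbb H(K)$. For a single module placed in degree $1$ we have $\mathbb H=\hat H^0$.

We use the following standard facts [Br]. Both groups are killed by $2$ and are invariant under quasi-isomorphisms. They vanish on complexes of *induced* modules, meaning modules of the form $M'\oplus fM'$. A short exact sequence of complexes gives an exact hexagon. Hence the sum $\mathsf t(M)$ of the dimensions of the two groups is subadditive.

Every lattice with involution is a direct sum of copies of the trivial module $\mathbb Z$, the sign module $\mathbb Z_-$ and the induced module $\mathbb Z[f]$. So $\mathsf t(M)\le\operatorname{rank}M$ for a lattice.

Let $A$ be a complex torus of dimension $\ell$ with an antiholomorphic group involution $f$. The two eigenspaces of $f$ on its character lattice $\Lambda$ have equal rank. Hence
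$$\Lambda\cong\mathbb Z^d\oplus\mathbb Z_-^d\oplus\mathbb Z[f]^{\ell-d}$$
for some $d$. It follows that $A^f$ consists of $2^d$ tori of dimension $\ell$, and that
$$d=\dim\hat H^0(\Lambda)=\dim \hat H^1(\Lambda)=\ell-\operatorname{rank}\big(1+f\text{ on }A[2]\big).\tag{2.2}$$

We also use the classical description of the homology of a connected real curve $Y$ with $k\ge1$ ovals (see [GH]). There are isomorphisms
$$\hat H^0(H_1Y)\cong H_1(Y_{\mathbb R};\mathbb F_2)/[Y_{\mathbb R}],\qquad \hat H^1(H_1Y)\cong\tilde H_0(Y_{\mathbb R};\mathbb F_2).\tag{2.3}$$
In the first, an oval corresponds to its homology class. In the second, the boundary of a path $\gamma$ between real points corresponds to $\gamma-f\gamma$. Both are natural for equivariant maps. In particular $d=k-1$ for the Jacobian of $Y$.

## 3. Regular fibres as groups of flat torsors

The antilinear involution $-\sigma$ of $\mathfrak t$ normalises $W$. Choose homogeneous generators of $\mathbb C[\mathfrak t]^W$, of degrees $d_i$, that are real for this involution. Then $\mathcal B_{\mathbb R}$ is the space of real sections in $\bigoplus H^0(\Omega^{d_i})$.

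Each $\Omega^{d_i}$ is base point free, so a generic section of $(\Omega\otimes\mathfrak t)/W$ meets the discriminant transversally, at smooth points. The regular locus is therefore a nonempty Zariski open subset of $\mathcal B$. It meets the real form $\mathcal B_{\mathbb R}$ in an open dense set.

Fix a regular $a\in\mathcal B_{\mathbb R}$. The curve $\tilde\Sigma$ is smooth, and each ramification point is fixed by a single reflection. On any component of $\tilde\Sigma$, a root $\alpha$ defines a section of the positive line bundle $\pi^*\Omega$. This section vanishes somewhere, so $s_\alpha$ fixes a point of that component and hence preserves it. Therefore
$$\tilde\Sigma\text{ is connected, and every }s_\alpha\text{ has a fixed point.}\tag{3.1}$$

Let $\mathcal J$ be the sheaf on $\Sigma$ of $W$-equivariant holomorphic maps $\tau:\tilde\Sigma\to T$ such that $\alpha(\tau)=1$ at the fixed points of $s_\alpha$, for each root $\alpha$. We use the following theorem of Donagi and Gaitsgory [DG]; see also [DP].

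> For regular $a$, the automorphism sheaf of every Higgs bundle over $a$ is canonically $\mathcal J$. Twisting makes the set of isomorphism classes of such Higgs bundles a torsor under $H^1(\Sigma,\mathcal J)$.

These Higgs bundles are stable, because a reduction to a proper parabolic subgroup would disconnect $\tilde\Sigma$. Their automorphism group is $H^0(\mathcal J)=Z(G)$. So they are smooth points of the moduli space.

Let $\mathcal T\subset\mathcal J$ be the subsheaf of sections with values in $T_c$. Such sections are locally constant on $\tilde\Sigma$. The stalk $\mathcal T_x$ is $T_c$ off $\Delta$ and $\ker\alpha\subset T_c$ on $\Delta$, so its character group is $X_x$. The involution $\tau\mapsto\sigma\circ\tau\circ\tilde f$ acts on $\mathcal J$, on $\mathcal T$, and on the compact abelian group
$$F=H^1(\Sigma,\mathcal T).$$
We denote it again by $f$.

**Proposition 1.** *There is a homeomorphism $F\to h^{-1}(a)$ that carries $f$ to $\iota$ and carries $0$ to a topologically trivial bundle.*

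*Proof.* Let $\mathfrak t_{\mathbb R}$ be the real span of the cocharacters, and let $\mathcal H$ be the sheaf of real harmonic functions on $\tilde\Sigma$. The map $\tau\mapsto\log|\tau|$ gives an exact sequence
$$0\to\mathcal T\to\mathcal J\to\big(\pi_*(\mathcal H\otimes\mathfrak t_{\mathbb R})\big)^W\to0 .$$
To see surjectivity, write an equivariant harmonic germ at $\tilde x$ as $\operatorname{Re}\eta$, with $\eta$ holomorphic and $\operatorname{Im}\eta(\tilde x)=0$. By uniqueness $\eta$ is equivariant under the stabiliser of $\tilde x$, and so $\exp\eta$ defines a germ of $\mathcal J$.

Both $H^0(\tilde\Sigma,\mathcal H)$ and $H^1(\tilde\Sigma,\mathcal H)$ equal $\mathbb R$, with trivial $W$-action. So the quotient sheaf has $H^0=H^1=\mathfrak t_{\mathbb R}^W$. The group $H^0(\mathcal J)=Z(G)$ maps onto its $H^0$. Hence $F$ is the kernel of $H^1(\mathcal J)\to\mathfrak t_{\mathbb R}^W$. Applying the characters of $G$ shows that this kernel consists of the torsors whose associated line bundles have degree zero. These are the torsors that change the topological type by a torsion element. Thus $h^{-1}(a)\subset\mathcal M$, once shown nonempty, is an $F$-torsor.

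Off $\Delta$, the isomorphism $\mathcal J\cong\mathcal Aut(E,\Phi)$ is obtained by conjugating $\Phi$ into $\mathfrak t$. It is therefore compatible with $\iota$, and by continuity it is so everywhere. Hence $\iota(\tau\cdot e)=f(\tau)\cdot\iota(e)$ for $\tau\in F$ and $e\in h^{-1}(a)$.

It remains to find a topologically trivial fixed point. Choose a theta characteristic $\kappa$ with $f^*\bar\kappa\cong\kappa$ ([At]; [BS1, Propositions 4 and 5]). The Hitchin section [Hi] is built from $\kappa$ and the Kostant slice of a principal $\mathfrak{sl}_2$-triple $(e_+,h_0,e_-)$. Its bundles are induced from $SL_2$, so they are topologically trivial. The map $\iota$ carries this section to the one built from $f^*\bar\kappa$ and the principal triple $(-\sigma e_+,\sigma h_0,-\sigma e_-)$. All principal triples are conjugate, so the two sections coincide. The point of the section over $a$ is therefore fixed. ∎

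The identity component $A$ of $F$ is the topologically trivial part of $h^{-1}(a)$. It is an abelian variety of dimension $\ell$ on which $f$ is antiholomorphic. The identification of the components of $F$ with topological types is made explicit in Lemma 2.

## 4. Proof of Theorem A

The assertions preceding (1) were proved in §3.

The group $\Xi_a$ contains $(1+\theta)\Pi$. By (2.1) it is the preimage in $\Pi$ of the image of the induced map $\xi:H_a\to\Pi/(1+\theta)\Pi$. Subdividing $D$ gives an inclusion of complexes $K\to K'$ that commutes with $\xi$ and has acyclic cokernel. So $H_a$ and $\Xi_a$ do not change under subdivision. We may therefore assume that $D$ is a subcomplex of an invariant triangulation of $\Sigma$ whose vertices include $\Delta$. Give each face $\varphi$ the complex orientation.

The cellular cochain complex of the constructible sheaf $\mathcal T$ computes its cohomology. Its Pontryagin dual is the chain complex
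$$C:\qquad \bigoplus_\varphi X_\varphi\longrightarrow\bigoplus_eX_e\longrightarrow\bigoplus_vX_v .$$
So $H_1(C)$ is the character group of $F$, and $\Lambda=H_1(C)/\text{torsion}$ is the character lattice of $A$. By (3.1), $H^0(\mathcal T)=\bigcap_\alpha\ker\alpha$. Hence summing classes gives an isomorphism $H_0(C)\cong X/Q$.

### Step 1. A complex whose only homology is $\Lambda$

Define a complex $C^\natural$ by
$$C_2^\natural=\Big\{(x_\varphi)\in\prod_\varphi P_\varphi:\text{ all }x_\varphi\text{ have the same class in }P/X\Big\}\Big/V,$$
$$C^\natural_1=C_1,\qquad C_0^\natural=\ker(C_0\to X/Q).$$
For $x\in C_2^\natural$, the coefficient $(\partial x)_e$ is the difference of the values on the two sides of $e$, which lies in $X_e$. Around an unbranched vertex these differences sum to $0$. Around a branch point they sum to $\pm\langle x_\varphi,\alpha^\vee\rangle\alpha\in\mathbb Z\alpha$. Thus $\partial^2=0$.

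The common class gives a surjection $\xi:C_2^\natural\to\Pi$ whose kernel is the image of $C_2$.

**Lemma 2.** *The homology of $C^\natural$ is $\Lambda$, concentrated in degree $1$. The rule $\xi(x)\mapsto[\partial x]$ identifies $\Pi$ with the torsion subgroup of $H_1(C)$. A point of $F$ of topological type $c$, viewed as a character of $H_1(C)$, restricts to $\pm c$ on $\Pi$, with a universal sign.*

*Proof.* We have $H_0(C^\natural)=0$ by construction. If $x\in C_2^\natural$ has $\partial x=0$, then $x$ is a flat section over $\Sigma\setminus\Delta$. By (3.1) it lies in $V$. So $H_2(C^\natural)=0$, and we obtain an exact sequence
$$0\to\Pi\to H_1(C)\to H_1(C^\natural)\to0 .$$

Let $y$ be a $1$-cycle with $ky=\partial x'$ for some $x'\in C_2$ and $k\ge1$, and put $x=x'/k$. The differences of $x$ across edges are the coefficients of $y$, so they are integral. Hence $x$ modulo $X$ is a flat section, which by (3.1) is a single $W$-invariant element of $(X\otimes\mathbb R)/X$. At a branch point with root $\alpha$, the equation $\partial y=0$ says that $\langle x_\varphi,\alpha^\vee\rangle\in\mathbb Z$. Every root occurs, again by (3.1). So $x\in C_2^\natural$ and $y=\partial x$. This shows that $\Pi$ is the whole torsion subgroup.

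Represent $\tau\in F$ by a cocycle $\exp(2\pi i\mu)$, where $\mu$ is a $1$-cochain with values in the local system of real cocharacters. Its coboundary $\delta\mu$ is integral. The cochain $\mu$ trivialises the torsor continuously over the $1$-skeleton, and $\delta\mu(\varphi)\in\pi_1(T_c)$ is the obstruction to extending this trivialisation over $\varphi$. Twisting by $\tau$ therefore changes the topological type by $\pm\sum_\varphi[\delta\mu(\varphi)]\in\pi_1(G)$. On the other hand, the character $\partial x$ takes the value $\exp\big(2\pi i\sum_\varphi\langle x_\varphi,\delta\mu(\varphi)\rangle\big)$ at $\tau$. This proves the last assertion. ∎

### Step 2. Localisation to $D$

We now allow the common class to differ on the two halves of $\Sigma$. Let $E_2^\pm$ be defined like $C_2^\natural$, using only the faces in $\Sigma_\pm$. Let $\xi_\pm:E_2^\pm\to\Pi$ be the common class. Put
$$E_2=E_2^+\oplus E_2^-,\qquad E_1=K_1\oplus\bigoplus_{e\not\subset D}X_e,\qquad E_0=C_0^\natural .$$
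The same difference formulas make $E$ a complex with involution. Extend $\xi$ from $K_1$ to $E_1$ by zero. Since $D=\partial\Sigma_+$ and $f$ reverses the orientation of $\Sigma$, for $y_2\in E_2$ and $y_1\in E_1$ we have
$$\xi(\partial y_2)=\xi_+(y_2)-\xi_-(y_2),\qquad \xi_+(fy_2)=-\theta\xi_-(y_2),\qquad \xi(fy_1)=\theta\xi(y_1).\tag{4.1}$$

There are natural equivariant chain maps $C^\natural\to E\hookleftarrow K$.

The first is a quasi-isomorphism. It is the identity in degree $0$. In degree $2$ its kernel consists of the chains equal to $v_+\in V$ on $\Sigma_+$ and to $v_-\in V$ on $\Sigma_-$, with $v_+-v_-\in X$, modulo the diagonal $V$. In degree $1$ its kernel is $(X\cap V)\cdot[D]$. The boundary maps the first kernel isomorphically onto the second. The cokernels in degrees $2$ and $1$ are both $\Pi$, via $\xi_+-\xi_-$ and $\xi$ respectively. By (4.1) the boundary identifies these too.

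The quotient $E/K$ has terms
$$E_2^+\oplus E_2^-,\qquad\bigoplus_{e\not\subset D}X_e,\qquad\bigoplus_{v\notin D}X_v .$$
In degree $0$ we use that any total class in $X/Q$ can be cancelled at a vertex of $D$. All three terms are induced, since $f$ exchanges $\Sigma_+$ and $\Sigma_-$.

It follows that $K$, $E$ and $C^\natural$ have the same Tate hypercohomology. By Lemma 2 and (2.2),
$$H_a\cong\hat H^0(\Lambda),\qquad \mathsf t(K)=2d(a).\tag{4.2}$$
So $A^f$ consists of $2^{d(a)}$ tori. The fixed set in any other component of $F$ is either empty or a translate of $A^f$. This proves (2), once (1) is known.

### Step 3. The topological types that occur

By Lemma 2, type $c$ occurs in $\mathcal L_a$ exactly when $c$ extends from $\Pi$ to a character of $H_1(C)$ that kills $(1-f)H_1(C)$. Since $U(1)$ is divisible, this happens exactly when $c$ annihilates
$$\Xi'=\Pi\cap(1-f)H_1(C).$$
We must show that $\Xi'=\Xi_a$. The involution $f$ acts on the torsion subgroup $\Pi$ by $-\theta$. So both groups contain $(1+\theta)\Pi$.

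Define
$$\psi:\mathbb H(E)\to\Pi/(1+\theta)\Pi,\qquad \psi(x_2,x_1,x_0)=\xi_+(x_2)-\xi(x_1).$$
This is well defined: by (4.1), its value on a triple (2.1) is $(1+\theta)(\xi_-(y_2)-\xi(y_1))$. We compute the image of $\psi$ in two ways.

On $\mathbb H(K)$ we have $\psi=-\xi$, so the image is $\Xi_a/(1+\theta)\Pi$.

On $\mathbb H(C^\natural)$ we have $\psi=\xi(x_2)$. Every class there has a representative with $x_0=0$, because $C_1\to C_0^\natural$ is onto. Then $x_1$ is a cycle and $\partial x_2=(1-f)x_1$. Thus $\xi(x_2)=(1-f)[x_1]$ lies in $\Xi'$.

Conversely, let $x_1$ be a cycle with $(1-f)[x_1]\in\Pi$. Then $(1-f)x_1=\partial x_2$ for some $x_2\in C_2^\natural$. We have $(1+f)x_2=0$ because $\partial$ is injective on $C_2^\natural$. So $(x_2,x_1,0)$ defines a class, and the image of $\psi$ is $\Xi'/(1+\theta)\Pi$.

Hence $\Xi'=\Xi_a$, which proves (1).

### Step 4. The rank formula

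If no root lies in $2X$, then all roots are primitive in $X$. So $K_1$ and $K_0$ are lattices, of ranks $kr-z$ and $kr-u-z$. Multiplication by $2$ kills Tate cohomology. The exact sequence $0\to K\xrightarrow{2}K\to K/2K\to0$ and (4.2) therefore give $\dim\mathbb H(K/2K)=2d(a)$.

But $\mathbb H(K/2K)$ is the homology of the square-zero operator $1+f+\partial$ on $(K_1\oplus K_0)\otimes\mathbb F_2$. Its dimension is $2kr-2z-u-2\operatorname{rank}(1+f+\partial)$. This proves (3). ∎

## 5. Proofs of Theorems B and C

### Proof of Theorem B

On each oval mark a vertex outside $\Delta$, subdividing if necessary, and mark the edge that ends at this vertex. Let $v_0$ and $e_0$ be the marked cells of the first oval.

Evaluation at $e_0$ maps $K$ onto the lattice $P_{e_0}/V$, placed in degree $1$. The kernel contains the root lattice $Q_{v_0}\subset X_{v_0}$ as a subcomplex in degree $0$. Both lattices have rank $r-z$. Removing them leaves the complex
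$$\bigoplus_{e\ne e_0}X_e\longrightarrow\bigoplus_{v\ne v_0}X_v ,$$
which is a direct sum over the circles of $D$.

The circles that are not ovals contribute induced modules. On each of the other $n-1$ ovals, remove the marked edge, which is a quotient, and the marked vertex, which is a subcomplex. Each is a lattice of rank $r$.

What remains on each oval is a string of cells $e_1,v_1,\dots,e_j,v_j$ in which $e_i$ ends at $v_i$. Its initial segments filter it by subcomplexes with quotients $X_{e_i}\to X_{v_i}$. This map is an isomorphism unless $v_i\in\Delta$. In that case it is onto with kernel $\mathbb Z\alpha$, so it contributes $1$ to $\mathsf t$. By subadditivity and (4.2),
$$2d(a)=\mathsf t(K)\le2(r-z)+2r(n-1)+u .\qquad∎$$

### Proof of Theorem C

From now on $\sigma$ is the compact form. So $\theta=1$, and $-\sigma$ is the conjugation of $\mathfrak t$ with real points $\mathfrak t_{\mathbb R}$. We trivialise $\Omega$ along each oval by a nowhere vanishing real $1$-form. The two terms of $K$ give an exact sequence
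$$\hat H^1(K_1)\xrightarrow{\ \partial\ }\hat H^1(K_0)\to H_a\to\hat H^0(K_1)\xrightarrow{\ \partial\ }\hat H^0(K_0).\tag{5.1}$$

In cases (1) and (2), give each oval one vertex and one edge. Give the $i$-th further circle two vertices $v_i,fv_i$ and two edges $e_i,fe_i$, with $e_i$ starting at $v_i$. Choose trivialisations so that $f$ exchanges the coefficients $x_i,x_i'$ of these two edges. Then, for some $w_i\in W$,
$$(\partial x)_{v_i}=w_ix_i'-x_i,\qquad(\partial x)_{fv_i}=w_ix_i-x_i'.\tag{5.2}$$

For hyperbolic $a$, each oval lifts to $\tilde\Sigma$ by choosing the point in the dominant chamber of $\mathfrak t_{\mathbb R}$. So on the ovals $f=1$ and $\partial=0$.

In both cases, let $x\in K_1$ be invariant. Since $V$ is uniquely divisible, $x$ has an invariant representative, so $x_i'=x_i$. Then $\partial x=(1+f)y$, where $y$ has coefficient $(w_i-1)x_i\in Q$ at $v_i$ and $0$ elsewhere. This $y$ lies in $K_0$. So the last map of (5.1) is zero. Every element of $\Pi$ is the class of an invariant $x$, so $\Xi_a=\Pi$. Only the type $c=0$ occurs, and it remains to find $|H_a|$.

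**(1)** The Euler characteristic of $\Sigma_+$ is $1-g$. So $m=1$ for even $g$, and $m=2$ for odd $g$.

The modules $\bigoplus_{e\subset D}X_e$ and $\bigoplus_{v\in D}X_v$ are induced. Hence
$$\hat H^0(K_1)=(P/X)/2,\qquad\hat H^1(K_1)=(P/X)[2],\qquad\hat H^1(K_0)=(X/Q)/2.$$
The last isomorphism sends $(1-f)y$ to the total class of $y$.

Setting $x_i'=-x_i$ in (5.2) shows that the first map of (5.1) sends $[x]$ to $m[2x]$. It is thus $m$ times the connecting map $\beta$ in the exact sequence
$$(P/X)[2]\xrightarrow{\ \beta\ }(X/Q)/2\to(P/Q)/2\to(P/X)/2\to0 .$$
For $m=1$ we get $|H_a|=|(P/Q)/2|$. For $m=2$ we get $|H_a|=|(X/Q)/2|\cdot|(P/X)/2|$. The groups $P/Q$, $X/Q$ and $P/X$ are dual to $Z(G_{sc})$, $Z(G)$ and $\pi_1(G)$ respectively. This proves (1).

**(2)** Forgetting the further circles maps $K_1$ onto a lattice of rank $rn-z$ with trivial action, and the kernel is induced. So $\dim\hat H^0(K_1)=rn-z$. The part of $K_0$ supported on the ovals is a lattice with trivial action, and the quotient by it is induced. So $\hat H^1(K_0)=0$. Now (5.1) gives $d(a)=rn-z$.

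To construct hyperbolic points, let $q$ be the sum of the squares of a real basis of $H^0(\Omega)$. It is positive along $\Sigma_{\mathbb R}$, because $\Omega$ is base point free. The sum $h_0$ of the positive coroots is regular and is $W$-conjugate to $-h_0$. Hence $\sqrt q\,h_0$ defines a point of $\mathcal B_{\mathbb R}$. Along $\Sigma_{\mathbb R}$ its values lie in the image of the regular part of $\mathfrak t_{\mathbb R}$. This condition is open in $\mathcal B_{\mathbb R}$, so all nearby regular points are hyperbolic.

**(3)** Here $A$ is the Prym variety of $S\to\Sigma$, and there is an equivariant exact sequence
$$0\to H_1(A)\to H_1(S)\to H_1(\Sigma)\to0.$$
Suppose $n_S>0$, and use (2.3). The map $\hat H^0(H_1S)\to\hat H^0(H_1\Sigma)$ has source of dimension $n_S-1$ and rank $\min(n_1,n-1)$. The map on $\hat H^1$ has cokernel of dimension $n_0$. By the exact hexagon, $d(a)$ is the dimension of the kernel of the first map plus that of the cokernel of the second. This is the stated formula.

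Suppose $n_S=0$. Then $N$ is even, and $u=0$ because the double eigenvalue at a real branch point would be real. Use one vertex and one edge on each oval. There $f$ acts on $X=P=\mathbb Z^N/\mathbb Z(1,\dots,1)$ by a permutation without fixed points. So $\hat H^0(X)=0$ and $\hat H^1(X)=\mathbb F_2$. The latter is generated by the sum $x$ of the basis vectors that belong to eigenvalues with positive imaginary part.

The element $x$ is invariant under the monodromy along the oval. Hence the first map of (5.1) vanishes, and $H_a\cong\hat H^1(K_0)$. The class of $x$ in $X/Q=\mathbb Z/N$ is $N/2$. The hexagon of $0\to K_0\to\bigoplus_{v\in D} X_v\to\mathbb Z/N\to0$ therefore gives
$$0\to\mathbb F_2\to\hat H^1(K_0)\to\mathbb F_2^n\to\mathbb F_2\to0.$$
So $d(a)=n$. ∎

*Remark.* Let $N=2$. Let $n_+$ and $n_-$ count the ovals on which the quadratic differential is strictly positive and strictly negative. For $u>0$, part (3) gives $d=n_++n_-+u/2-1$, in agreement with [BS1, Theorem 38]. For $u=0$ and $n_+,n_->0$ it gives $d=n-1$. In this case the arXiv version of [BGH, §4] states $2^n$ components, but the list of generators given there has $n-1$ elements.

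## 6. Extremal fibres for the classical groups

For a finite $\mathbb F_2$-vector space $M$ with involution, define the *defect* $\operatorname{def}M=\operatorname{rank}(1+f)$. For an invariant subspace $M'$ we have
$$\operatorname{def}M\ge\operatorname{def}M'+\operatorname{def}(M/M').\tag{6.1}$$
By (2.2), $\operatorname{def}A[2]=\ell-d(a)$. For a connected real curve $Y$ of genus $\gamma$ with $k\ge1$ ovals, write $\operatorname{def}Y=\operatorname{def}H_1(Y;\mathbb F_2)$. By (2.3), $\operatorname{def}Y=\gamma+1-k$.

Let $\Sigma$ be the hyperelliptic curve $y^2=-\prod_{i=1}^{2g+2}(x-x_i)$, where the polynomial is real and has distinct roots, exactly $2n$ of them real. It has $n$ ovals. Fix an oval $O$, and disjoint closed arcs $I_0,I_1\subset O$ around its two Weierstrass points. Write $I_j=I_{j\bmod2}$.

For each $k\ge1$ and each $j$, the bundle $\Omega^k$ has a real section whose zeros are all simple and all lie in the interior of $I_j$. Indeed, take $b(x)(dx/y)^k$, where $b$ has degree $k(g-1)$ and has distinct roots in the interior of the interval $x(I_j)$.

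Let $L=\Omega$ or $L=\Omega^2$, and let $\lambda$ be the tautological coordinate on the total space of $L$. Signs along $O$ refer to a fixed real trivialisation of $\Omega|_O$.

**Lemma 3.** *For every $N\ge1$ there are real sections $a_j\in H^0(L^j)$ such that the curve*
$$Y_N:\qquad F_N=\lambda^N+a_1\lambda^{N-1}+\dots+a_N=0$$
*is smooth and connected, has real points, and satisfies $\operatorname{def}Y_N=N(g+1-n)$. We may also require either one of the following:*

- *(a) $a_N$ has simple zeros, and the points of $Y_N$ with $\lambda=0$ all lie on one oval of $Y_N$;*
- *(b) if $L=\Omega^2$ and $N\ge2$, then $a_N=(-1)^Np^2$ for a real section $p$ of $\Omega^N$.*

*Proof.* We prove (a) by induction, keeping two further properties.

- (i) For $j\le N$, the zeros of $a_j$ are simple and lie in the interior of $I_j$, and $a_j$ has sign $(-1)^j$ on $O\setminus I_j$.
- (ii) $Y_N$ contains the graph of a continuous real section of $L$ over $I_N$ that vanishes exactly at the zeros of $a_N$.

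For $N=1$ choose $a_1$ as in (i). Then $Y_1\cong\Sigma$.

Given $F_N$, choose a real section $b$ of $L^{N+1}$ satisfying (i) for $j=N+1$. For small $\varepsilon>0$ put
$$F_{N+1}=\lambda F_N+\varepsilon b .$$
The curve $\lambda F_N=0$ is the union of $Y_N$ and the zero section. These meet transversally in $\nu=N\deg L$ real points over $I_N$, and $b\ne0$ at these points. Hence $Y_{N+1}$ is smooth and connected, and
$$\operatorname{genus}(Y_{N+1})=\operatorname{genus}(Y_N)+g+\nu-1 .$$

At each node $\partial F_N/\partial\lambda=a_{N-1}$, with $a_0=1$, and this has sign $(-1)^{N-1}$. So does $b$. Near the node use the real coordinates $\lambda$ and $\lambda'=(-1)^{N-1}F_N$. The function $\lambda'$ vanishes on the graph in (ii) and increases with $\lambda$ along the fibres. The equation of $Y_{N+1}$ becomes $\lambda\lambda'=-\varepsilon|b|$. Its two real arcs near the node therefore lie in the two quadrants between the graph and the zero section.

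By (ii), the graph and the zero section bound $\nu-1$ lenses between consecutive nodes. Each lens gives one oval of $Y_{N+1}$. The rest of $O$ and the rest of the oval containing the graph join to give one more. All other ovals of $\Sigma$ and of $Y_N$ persist, and no others appear. So the number of ovals grows by $n+\nu-2$. The defect grows by
$$(g+\nu-1)-(n+\nu-2)=g+1-n.$$

Property (i) holds with $a_{N+1}=\varepsilon b$. Over $I_{N+1}$ we have $a_N\ne0$, so $\lambda=0$ is a simple root of $\lambda F_N$. The implicit function theorem deforms this root to the section required in (ii). This completes the induction.

The computation of the defect used only that $b$ has sign $(-1)^{N+1}$ on $I_N$. So in the last step we may take $b=(-1)^{N+1}p^2$, with all zeros of $p$ in $I_{N+1}$. This gives (b). ∎

### Proof of Theorem D(1)

We must find $a$ with $\operatorname{def}A[2]\le r(g+1-n)$. Smoothness of $Y_N$, its number of ovals, and condition (a) are stable under small real perturbations. So in each case below we may perturb the point of $\mathcal B_{\mathbb R}$ to make it regular.

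Let $S$ be the normalised spectral curve of the standard representation. For $GL_N$, the sheaf $\mathcal T$ is the direct image of the constant sheaf $U(1)$ on $S$. For $SL_N$ it is the kernel of the norm to $\Sigma$. For $Sp_{2N}$ and $SO_{2N}$ it is the direct image of the kernel of the norm to $Y=S/\{\pm1\}$.

The norm is surjective on $H^0$. Hence $F$ is $H^1(S,U(1))$ for $GL_N$, and is the kernel of the norm on this group in the other cases. In all cases $f$ acts by pullback. By Poincaré duality, the norm on $2$-torsion is the pushforward on $H_1(\,\cdot\,;\mathbb F_2)$.

**$GL_N$.** Take $L=\Omega$ and $S=Y_N$. Then $\operatorname{def}A[2]=N(g+1-n)$.

**$SL_N$.** Take the same curve, and translate $\lambda$ to make $a_1=0$. The sequence
$$0\to A[2]\to H_1(S;\mathbb F_2)\to H_1(\Sigma;\mathbb F_2)\to0$$
is exact. By (6.1), $\operatorname{def}A[2]\le(N-1)(g+1-n)$.

**$Sp_{2N}$ and $SO_{2N}$.** Take $L=\Omega^2$ and the characteristic polynomial $F_N(\eta^2)$, so that $Y=Y_N$. For $Sp_{2N}$ use (a). For $SO_{2N}$ use (b); then $p$ is the Pfaffian, normalised to be real on $\mathfrak t_{\mathbb R}$. Let $B\subset Y$ be the branch set of $S\to Y$. It lies on one oval for $Sp_{2N}$, and it is empty for $SO_{2N}$.

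Transfer and projection give an exact sequence of chain complexes with $\mathbb F_2$ coefficients,
$$0\to C_\bullet(Y,B)\to C_\bullet(S)\to C_\bullet(Y)\to0.$$
Since $A[2]$ lies in the kernel of $H_1(S;\mathbb F_2)\to H_1(Y;\mathbb F_2)$, it is a subquotient of $H_1(Y,B;\mathbb F_2)$. The latter is the direct sum of $H_1(Y;\mathbb F_2)$ and a space spanned by arcs of one oval joining points of $B$. The involution fixes these arcs. Hence
$$\operatorname{def}A[2]\le\operatorname{def}Y=N(g+1-n).$$

**$PGL_N$ and $SO_{2N+1}$.** These groups are Langlands dual to $SL_N$ and $Sp_{2N}$. Corresponding regular fibres of dual groups have the same number of real components in the trivial topological type [BGH, Theorem 1.1]. So the result follows from the cases above. ∎

## 7. The group $G_2$

We prove Theorem D(2), by way of an explicit formula for $d(a)$.

In polar coordinates $(\rho,\vartheta)$ on $\mathfrak t_{\mathbb R}$, with dominant chamber $0\le\vartheta\le\pi/6$, the invariants are generated by
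$$p=\rho^2,\qquad q=\rho^6\cos^23\vartheta.$$
The discriminant is a constant multiple of $q(p^3-q)$. A regular real point $a$ is therefore a pair of real sections $p\in H^0(\Omega^2)$ and $q\in H^0(\Omega^6)$ such that $q(p^3-q)$ has simple zeros. In particular $p$ and $q$ have no common zero. So
$$j=q/p^3:\Sigma\to\mathbb P^1$$
is a real function of degree $12(g-1)$. It is unramified over $0$ and $1$, and $\Delta=j^{-1}\{0,1\}$.

The set $U=\Sigma_{\mathbb R}\cap j^{-1}[0,1]$ is a disjoint union of closed arcs and whole ovals. Let $n_{\rm arc}$ be the number of these arcs on which $j$ has the same value at both ends. Let $n_{\rm ov}$ be the number of whole ovals.

**Proposition 4.** *For $G_2$ we have $d(a)=n_{\rm arc}+2n_{\rm ov}$.*

*Proof.* Since $P=X=Q$, the complex $K$ is the chain complex of $D$ with coefficients $X_x$.

At an unbranched real point, let $\zeta\in\mathfrak t$ be a point of the cameral fibre. Then $f$ acts on $X$ by the element $w\in W$ with $\bar\zeta=w\zeta$, and $w^2=1$. We have $w=\pm1$ exactly when $\zeta\in\mathfrak t_{\mathbb R}\cup i\mathfrak t_{\mathbb R}$, that is, exactly when $0<j<1$. Otherwise $w$ is a reflection.

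Roots and coroots of $G_2$ are primitive, so a reflection acts nontrivially on $X/2X$. As $X$ has rank two, it is then isomorphic to $\mathbb Z[f]$. Thus the cells outside $U$ contribute induced modules. So $\mathsf t(K)$ is the sum of the contributions of the components of $U$.

Lift each component of $U$ to the dominant chamber, or to $i$ times that chamber. On it $f$ acts by $\pm1$.

A whole oval gives the complex $X\xrightarrow{0}X$, which has $\mathsf t=4$.

An arc gives the complex $X\to X/\mathbb Z\alpha\oplus X/\mathbb Z\beta$, where $\alpha$ and $\beta$ are the simple roots of the walls at its two ends. We have $\alpha=\beta$ exactly when $j$ has the same value at both ends. If $\alpha\ne\beta$, the map is an isomorphism and $\mathsf t=0$. If $\alpha=\beta$, the complex is equivalent to $\mathbb Z\xrightarrow0\mathbb Z$ and $\mathsf t=2$.

The formula now follows from (4.2). ∎

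### Proof of Theorem D(2)

Let $s\le4(g-1)$ be the number of distinct poles of $j$. By Riemann–Hurwitz, the total ramification of $j$ is $26(g-1)$. Of this, $12(g-1)-s$ lies over $\infty$. Call a point *special* if it is a pole or a critical point of $j$. The number of special points is at most
$$\big(14(g-1)+s\big)+s\le22(g-1).$$

Each of the $n_{\rm ov}$ ovals contains at least two critical points. Each of the $n_{\rm arc}$ arcs contains a critical point, by Rolle's theorem.

Each of these arcs is followed, in the orientation of its oval, by an open arc of $\Sigma_{\mathbb R}\setminus U$. If that open arc contains no pole, then $j$ has the same value at its two ends, so it contains a critical point. In either case it contains a special point.

All these special points are distinct. Hence $n_{\rm arc}+n_{\rm ov}\le11(g-1)$.

If $n_{\rm arc}>0$, then $n_{\rm ov}\le n-1$, and Proposition 4 gives $d(a)\le11(g-1)+n-1$. If $n_{\rm arc}=0$, then $d(a)\le2n$, and $2n\le11(g-1)+n-1$ because $n\le g+1$. Finally,
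$$11(g-1)+n-1\le12g-11<14(g-1)\qquad\text{for all }g\ge2.\qquad∎$$
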